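\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,xcolor}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\newcommand{\lb}{\underline{\bullet}}
\newcommand{\hb}{\overline{\bullet}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\ppp}{\mathsf{p}}
\newcommand{\ShSSYT}{\mathrm{ShSSYT}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\srect}{\mathrm{rect}_{\pm}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
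\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Signed jeu de taquin, mixed insertion, and Cho's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estupi\~n\'an-Salamanca and Pechenik (2026) gave a jeu de taquin that computes Haiman's mixed insertion. Using a different jeu de taquin, they also solved Cho's (2013) problem of defining plactic skew Schur $P$-functions. We give a single algorithm that does both. It computes mixed insertion, and the number of skew tableaux that it rectifies to a given tableau is a structure constant of the Lagrangian Grassmannian. The plactic skew Schur $P$-function is therefore the plain sum of the rectifications of all semistandard tableaux of its shape. We also prove that no jeu de taquin moving entries north and west can compute mixed insertion and be confluent.
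\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schur $P$-functions} $P_\lambda$ and the \emph{Schur $Q$-functions} $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ are indexed by strict partitions. Their structure coefficients, defined by
\[
P_\lambda P_\mu=\sum_\nu b_{\lambda,\mu}^\nu P_\nu
\qquad\text{and}\qquad
Q_\lambda Q_\mu=\sum_\nu e_{\lambda,\mu}^\nu Q_\nu ,
\]
are the Schubert structure constants of maximal orthogonal and of Lagrangian Grassmannians, respectively \cite{Pragacz}. They are related by $e_{\lambda,\mu}^\nu=2^{\ell(\lambda)+\ell(\mu)-\ell(\nu)}b_{\lambda,\mu}^\nu$. The Lagrangian coefficients also expand the skew Schur $P$-functions (see \cite{Stembridge,Serrano}):
\begin{equation}\label{eq:skew}
P_{\nu/\mu}=\sum_\lambda e_{\lambda,\mu}^\nu P_\lambda .
\end{equation}

In type A, \emph{jeu de taquin} has two fundamental properties \cite{Fulton}. It computes the insertion algorithm underlying the \emph{plactic monoid}, and the number of skew tableaux that it rectifies to a given tableau is a Littlewood--Richardson coefficient. Summing the rectifications of all tableaux of a skew shape therefore lifts the skew Schur function to the plactic algebra.

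For shifted tableaux, the monoid is Serrano's \emph{shifted plactic monoid} \cite{Serrano}, and the insertion is Haiman's \emph{mixed insertion} \cite{Haiman}. The classical shifted jeu de taquin of Sagan and Worley \cite{Sagan,Worley} computes a different insertion. Serrano conjectured that a certain lift of $P_{\nu/\mu}$ lies in the ring generated by the plactic Schur $P$-functions $\cP_\lambda$. Cho disproved this and asked for a lift that does lie there and that explains \eqref{eq:skew} \cite[Open Problem~7.12(1)]{Cho}.

Estupi\~n\'an-Salamanca and Pechenik \cite{EP} recently obtained each of the two properties, but with different algorithms. Their \emph{mixed jeu de taquin} computes mixed insertion. Their solution to Cho's problem applies Sagan--Worley rectification to a larger set of tableaux and divides by a power of $2$. They note that the relation between mixed rectification and the Lagrangian structure constants is unexplored. Their mixed rectification does not in fact count these constants. Of the four tableaux of shape $(3,1)/(2)$ with values $1,2$, it sends one to $\hi1\,\hi2$ and three to $\hi1\,\lo2$, whereas $e_{(2),(2)}^{(3,1)}=2$. Conversely, the \emph{modified shifted switching} of Choi, Nam, and Oh \cite{CNO} explains \eqref{eq:skew} without denominators, but it is built from Sagan--Worley slides and does not compute mixed insertion. This leaves the following problem.

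\begin{problem}\label{prob}
Rectify skew semistandard shifted tableaux, by sliding entries north and west, so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item rectification computes mixed insertion, and
\item each tableau of shape $\lambda$ is the rectification of exactly $e_{\lambda,\mu}^\nu$ tableaux of shape $\nu/\mu$.
\end{enumerate}
Can this be done confluently, one inner corner at a time in any order?
\end{problem}

We settle both parts. Our \emph{signed rectification} $\srect$ satisfies (a) and (b). Like ordinary jeu de taquin, it commutes with standardization and with restriction to an initial segment of the alphabet. For every skew tableau $S$, we prove that
\[
\srect(S\oplus\hi y)=\srect(S)\leftarrow\hi y,
\]
where the arrow denotes mixed insertion, and we prove that
\[
\sum_{S\in\ShSSYT(\nu/\mu)}[\srect(S)]=\sum_\lambda e_{\lambda,\mu}^\nu\,\cP_\lambda .
\]
Thus one algorithm yields both main results of \cite{EP}, and Cho's problem is solved by a sum with one term for each tableau. The answer to the last question is no. Signed rectification is not confluent, but we show that (a) alone already rules out slides of one box at a time. Our algorithm also remembers when adjacent rows of $S$ first touch, and we show that a row-by-row rule without memory cannot do its job.

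The idea is to let the holes carry signs, which are reversed whenever a low (that is, primed) entry passes and it is safe to do so. Clearing a whole row of holes at once comes from \cite{EP}. Without the reversals, our moves are those of shifted tableau switching \cite{BSS,CNO}, up to a convention on the diagonal. Letting two decorations jointly decide a bumping direction is an idea from the doubly mixed insertion of Shimozono and White \cite{SW}; related shifted insertions were recently studied by Nakagiri \cite{Nakagiri}.

\medskip
{\bf Outline.} Section~\ref{sec:background} fixes notation and states the known results that we use. Section~\ref{sec:signed} defines signed rectification and proves (a) as Theorem~\ref{thm:insertion}. Section~\ref{sec:Cho} proves (b) as Theorem~\ref{thm:main} and applies it to Cho's problem. Section~\ref{sec:obstructions} proves the two impossibility results.

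\section{Background and new definitions}\label{sec:background}

We identify a strict partition $\lambda$ with its shifted diagram, the set of boxes $(i,j)$ with $i\leq j<i+\lambda_i$, drawn with row $1$ on top. The \newword{content} of the box $(i,j)$ is $j-i$, and the boxes of content $0$ form the \newword{diagonal}. We write $\bbb^\uparrow,\bbb^\downarrow,\bbb^\leftarrow,\bbb^\rightarrow,\bbb^\nwarrow,\bbb^\searrow$ for the neighbors of a box $\bbb$. Skew shapes are \emph{convex}: a box lying weakly southeast of one box of the shape and weakly northwest of another belongs to the shape.

Following \cite{EP}, we use the alphabet $\lo1<\hi1<\lo2<\hi2<\cdots$. Each letter has a \newword{value}, which is a positive integer, and a \newword{decoration}, which is \newword{low} or \newword{high}. A filling of a skew shape is a \newword{semistandard tableau} if rows and columns weakly increase, no low letter repeats in a row, no high letter repeats in a column, and all diagonal entries are high. Its \newword{weight} lists the multiplicities of the values. The set of semistandard tableaux of shape $\nu/\mu$ is $\ShSSYT(\nu/\mu)$, and $P_{\nu/\mu}$ is its weight generating function.

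An entry in a box of content $c$ has \newword{signed content} $c$ if it is high and $-c$ if it is low. We will often use the following observation.
\begin{equation}\label{eq:compare}
\parbox{0.82\textwidth}{Of two entries with different contents, the one with the larger content has the larger signed content if and only if it is high.}
\end{equation}
For two adjacent entries of equal value, semistandardness says that the eastern entry of a horizontal pair is high and that the northern entry of a vertical pair is low. By \eqref{eq:compare}, this means that signed content increases eastward and southward. Entries of equal value have distinct contents, since otherwise convexity would give an entry that must be both high and low.

The \newword{standard order} on the entries of a tableau $S$ compares values and breaks ties by signed content. Replacing the values by $1,\dots,n$ in this order, and keeping the decorations, gives the \newword{standardization} $\std(S)$. Forgetting the decorations as well gives a standard tableau, the \newword{numbering} of $S$. We call $t$ an \newword{ascent} of $\std(S)$ if $t$ has smaller signed content than $t+1$. The previous paragraph gives the following familiar fact.

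\begin{lemma}\label{lem:std}
A semistandard tableau of weight $(1^n)$ is the standardization of a semistandard tableau of weight $\gamma$ if and only if every $t<n$ that is not a partial sum of $\gamma$ is an ascent.\qed
\end{lemma}

A \newword{strip} is a semistandard tableau whose entries all have the same value. We draw its entries as \newword{bullets} $\lb$ and $\hb$. A strip has at most one bullet of each content, and by convexity bullets of consecutive contents are adjacent. The bullet of least content in a connected component is the \newword{head} of that component. Any other bullet either has a bullet to its west and is high, or has a bullet to its south and is low. A head on the diagonal is high. A head off the diagonal may have either decoration, which we call its \newword{sign}. To \newword{flip} a strip is to reverse all of its signs.

The bullet of least content in the whole strip is its \newword{first} bullet. By \eqref{eq:compare}, the numbering of a strip does not depend on the decoration of the first bullet, and it determines all the other decorations.

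We recall shifted jeu de taquin for standard tableaux. In an \newword{outward slide}, an empty box added to the outer shape repeatedly changes places with the larger of its northern and western neighbors in the tableau. An \newword{inward slide} is the inverse operation. For any $a$, a slide is the composite of a slide on the labels at most $a$ and a slide on the labels greater than $a$. We use the following results \cite{Sagan,Worley,Stembridge}; see also \cite[\S2]{GLP}.
\begin{enumerate}[label=(J\arabic*)]
\item The straight tableau obtained by inward slides, the \newword{rectification}, does not depend on the order of the slides. Hence slides do not change it.
\item If an interval of labels forms the numbering of a strip, then it still does so after a slide.
\item Exactly $b_{\lambda,\mu}^\nu$ standard tableaux of shape $\nu/\lambda$ rectify to any given standard tableau of shape $\mu$.
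\end{enumerate}

The \newword{mixed insertion} $T\leftarrow\hi y$ of a high letter into a straight tableau $T$ begins by inserting $\hi y$ into the first row. A letter inserted into a row or column displaces the first strictly larger entry there. If there is none, it is placed at the end and the process stops. A high entry displaced from an off-diagonal box is inserted into the next row. Any other displaced entry is made low and inserted into the next column. Mixed insertion commutes with standardization, where $\hi y$ is counted last among the entries of its value \cite{Serrano}.

Two words are equal in the \newword{shifted plactic monoid} when they have the same mixed insertion tableau. We write $[T]$ for the class of words with tableau $T$. The \newword{plactic Schur $P$-function} is $\cP_\lambda=\sum_{T\in\ShSSYT(\lambda)}[T]$.

\section{Signed jeu de taquin}\label{sec:signed}

We first explain how a single entry passes through a strip.

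\begin{definition}\label{def:cross}
Consider a strip of shape $\beta/\alpha$ and an entry $x$ in a box $\bbb\notin\beta$ such that $\beta\cup\bbb$ is a strict partition. Assume that $x$ is high if $\bbb$ is diagonal. The entry \newword{crosses} the strip by the first of the following moves that applies.
\begin{enumerate}
\item If neither $\bbb^\uparrow$ nor $\bbb^\leftarrow$ holds a bullet, then $x$ \newword{stays}.
\item If $\bbb^\nwarrow$ holds a bullet, then $x$ \newword{jumps}:
\[
\begin{ytableau}\lb&\hb\\ \bullet&x\end{ytableau}\ \to\
\begin{ytableau}x&\lb\\ \bullet&\hb\end{ytableau}
\qquad\text{or, on the diagonal,}\qquad
\begin{ytableau}\hb&\hb\\ \none&x\end{ytableau}\ \to\
\begin{ytableau}x&\lb\\ \none&\hb\end{ytableau}\,.
\]
The bullet drawn as $\bullet$ is unchanged.
\item If $\bbb^\uparrow$ holds a high bullet, or if $\bbb^\leftarrow$ holds no bullet, then $x$ moves \newword{north} past all the bullets in its column. Each of them moves one box south.
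\item Otherwise, $x$ moves \newword{west} past all the bullets in its row. Each of them moves one box east.
\end{enumerate}
In (3) and (4) decorations are carried along, with two exceptions. If $x$ moves north off the diagonal, it takes the decoration of the bullet that moves onto the diagonal, and that bullet becomes high. If $x$ moves west onto the diagonal, the bullet that leaves the diagonal takes the decoration \emph{opposite} to that of $x$, and $x$ becomes high.
\end{definition}

By convexity, $x$ jumps exactly when its content is the content of some bullet.

\begin{lemma}\label{lem:cross}
After a crossing, the bullets form a strip. Its numbering is obtained from the old numbering by the outward slide into $\bbb$, and this slide vacates the new box of $x$. The configuration before the crossing is determined by the configuration after it.
\end{lemma}

\begin{proof}
The claims are clear if $x$ stays. If both $\bbb^\uparrow$ and $\bbb^\leftarrow$ hold bullets, then by \eqref{eq:compare} the former has the larger number exactly when it is high.

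Suppose that $x$ moves north or west. Then the slide begins in the same direction as $x$. It continues in a straight line, because no bullet lies weakly northwest of $\bbb^\nwarrow$. The move preserves the relative order of the contents of the bullets, and only the first bullet can change its decoration. So the order by signed content is preserved.

Suppose that $x$ jumps, and let $c$ be its content. The bullet in $\bbb^\uparrow$ is high, so the empty box first moves north. Any bullet directly above $\bbb^\uparrow$ is low and has content $c+2$, so it has a smaller number than the bullet in $\bbb^\nwarrow$. Thus the empty box next moves west. It then stops, since a strip has at most one bullet of each content. The two bullets that moved change their signed contents from $-c$ and $c+1$ to $-(c+1)$ and $c$. Again the order by signed content is preserved.

In every case, ordering the new bullets by signed content gives the standard tableau produced by the slide, and a diagonal bullet is high. Hence they form a strip by Lemma~\ref{lem:std}. Finally, the inward slide into the new box of $x$ recovers the old positions and the type of the move. For each type, the rule for the decorations is invertible.
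\end{proof}

The next lemma allows us to flip a strip without harming semistandardness.

\begin{lemma}\label{lem:ascent}
Let $x$ and then $x'$ cross a strip. Between the two crossings, allow the strip to be flipped, but only if the decoration of $x$ after its crossing differs from that of $x'$ before its crossing. Then $x$ has smaller signed content than $x'$ before the crossings if and only if it does so afterwards.
\end{lemma}

\begin{proof}
Let $c,d$ be the contents of $x$ before and after its crossing, and let $c',d'$ be those of $x'$. Boxes added consecutively to a strict partition have different contents, so $c\neq c'$ and $d\neq d'$. Suppose that the same entry has the larger content before and after. Then it neither leaves nor enters the diagonal, so it keeps its decoration, and we are done by \eqref{eq:compare}. We may therefore assume that the order of the contents is reversed.

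We claim that $c'=d\neq c$. Let $I$ be the set of contents of the strip between the two crossings. Either $d'=c'$, or else $c'\notin I$ and $x'$ passes a straight line of bullets with all contents from $c'$ (exclusive) to $d'$ (inclusive).

If $x$ stayed, then $c=d\notin I$. If $x$ jumped, then $c=d$, and either $c=0$ or there are bullets of contents $c-1,c,c+1$ that are not in a straight line. In both cases $c'$ and $d'$ lie on the same side of $c$, contrary to assumption. So $x$ moved north or west, and $d\notin I$.

Now $c'$ is not strictly between $c$ and $d$. Otherwise $c'\in I$ and $x'$ would jump, so the bullet of content $c'$ would have bullets both to its east and to its south. This is impossible, since it belongs to the line that $x$ has just passed and $d\notin I$. If also $c'\neq d$, then $c'$ and $d'$ lie on the same side of $d$, and the order is not reversed. This proves the claim.

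Let $\ppp$ be the new box of $x$. By the claim, $x'$ starts in $\ppp^\searrow$. Hence $\ppp^\rightarrow$ holds a head, and $\ppp^\downarrow$ holds a bullet if $d>0$. Since the order is reversed, one of $x,x'$ moves west and the other moves north.

\medskip
{\sf Case 1 ($d=0$):} Here $x$ moved west onto the diagonal and $x'$ starts on the diagonal. Both are then high, so there is no flip. The entry $x'$ takes the decoration of the bullet in $\ppp^\rightarrow$, which is opposite to the original decoration of $x$. By \eqref{eq:compare}, the inequality holds before the crossings exactly when $x$ was low, and afterwards exactly when $x'$ has become high. These conditions are equivalent.

\medskip
{\sf Case 2 ($d>0$):} Consider the bullet in $\ppp^\rightarrow$ before any flip. If $x$ moved west, this bullet came from $\ppp$, where it had a bullet to its south, so it is low. If $x$ moved north, it had a bullet to its west, so it is high. Without a flip, $x'$ would therefore move in the same direction as $x$. So there was a flip, and the decoration of $x$ after its crossing differs from that of $x'$ before its crossing.

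If $x$ moved north, then the inequality holds before exactly when $x'$ was high, and afterwards exactly when $x$ has become low. If $x$ moved west, then neither entry touches the diagonal, and the inequality holds before exactly when $x$ is low, and afterwards exactly when $x'$ is high. In both cases the two conditions are equivalent.
\end{proof}

\begin{definition}\label{def:rect}
Let $S\in\ShSSYT(\nu/\mu)$ have entries $x_1,\dots,x_n$ in standard order, and put $\ell=\ell(\mu)$. Let $\beta^t$ be the union of $\mu$ with the boxes of $x_1,\dots,x_t$ in $S$. For $1\leq r\leq\ell$, row $r$ is \newword{free at time $t$} if $\beta=\beta^t$ satisfies
\begin{equation}\label{eq:free}
\bigl(r=1\ \text{ or }\ \beta_r<\mu_{r-1}\bigr)\qquad\text{and}\qquad\bigl(r=\ell\ \text{ or }\ \beta_{r+1}<\mu_r\bigr).
\end{equation}
Equivalently, among those of $x_1,\dots,x_t$ that lie in the first $\ell$ rows of $S$, none in row $r$ is vertically adjacent to another.

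We perform \newword{stages} $r=\ell,\ell-1,\dots,1$. In stage $r$, fill row $r$ of $\mu$ with high bullets, forming \newword{strip $r$}. Then, for $t=1,\dots,n$, do the following.
\begin{enumerate}[label=(\roman*)]
\item If $x_t$ is low and row $r$ is free at time $t-1$, flip the strip.
\item Let $x_t$ cross the strip.
\item If $x_t$ is now low and row $r$ is free at time $t$, flip the strip.
\end{enumerate}
At the end of the stage, set the strip aside. The filling that remains after stage $1$ is the \newword{signed rectification} $\srect(S)$.
\end{definition}

Freeness always refers to the original tableau $S$. If $\mu$ has one row, or if no two entries of $S$ are vertically adjacent, then all rows are always free.

\begin{lemma}\label{lem:welldefined}
Each stage moves entries weakly north and west. It produces a semistandard tableau whose standard order is $x_1,\dots,x_n$. Signed rectification commutes with standardization, and with deleting all entries whose value exceeds a given number.
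\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, the new boxes of $x_1,\dots,x_n$ are added one at a time to the strict partition $(\mu_1,\dots,\mu_{r-1})$, and diagonal entries are high. Between the crossings of $x_t$ and $x_{t+1}$, the flips cancel unless exactly one of the two entries is low. So Lemma~\ref{lem:ascent} shows that ascents are preserved, and Lemma~\ref{lem:std} gives the second assertion. The algorithm uses only the boxes, the decorations, and the standard order, and its treatment of $x_1,\dots,x_t$ does not depend on later entries. This gives the last assertion.
\end{proof}

For $S\in\ShSSYT(\nu/\mu)$ and $k>\nu_1$, let $S\oplus_k\hi y$ be the tableau of shape
\[
(k+1,\nu_1,\nu_2,\dots)/(k,\mu_1,\mu_2,\dots)
\]
obtained by moving each entry of $S$ one box southeast and placing $\hi y$ in the box $(1,k+1)$. We omit $k$ when it plays no role.

\begin{theorem}\label{thm:insertion}
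For every skew semistandard tableau $S$ and every high letter $\hi y$,
\[
\srect(S\oplus\hi y)=\srect(S)\leftarrow\hi y .
\]
In particular, the signed rectification of $\hi{w_1}\oplus\hi{w_2}\oplus\cdots\oplus\hi{w_n}$, bracketed from the left, is the mixed insertion tableau of the word $w_1w_2\cdots w_n$.
\end{theorem}

\begin{proof}
In the stages $r\geq2$, the entry $\hi y$ stays and causes no flips. Since $k>\nu_1$, row $r$ is free for $S\oplus_k\hi y$ exactly when row $r-1$ is free for $S$ at the corresponding time. These stages therefore produce $T\oplus_k\hi y$, where $T=\srect(S)$. The first row of $T$ has fewer than $k$ boxes, and row $1$ is free throughout stage $1$.

The letter $\hi y$ is last among the entries of its value in the standard order. Both algorithms commute with standardization, so we may assume that all values are distinct. Put $T'=T\leftarrow\hi y$. Let $y_0<y_1<\dots<y_m$ be the entries successively inserted during mixed insertion, with $y_0=\hi y$, and let $\ppp_i$ be the box of $y_i$ in $T'$. Then $y_{i+1}$ occupies $\ppp_i$ in $T$.

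We prove by induction that the following hold each time an entry has been treated in stage~$1$.
\begin{enumerate}[label=(\Alph*)]
\item The entries treated so far have the same boxes and decorations as in $T'$.
\item If $y_i$ is the last of $y_0,\dots,y_m$ treated so far, then $\ppp_i^\rightarrow$ holds a low bullet.
\end{enumerate}
First note what (A) says about the strip. Let $\tau$ be the shape formed in $T$ by those of its entries that have been treated. Before $y_0$ is treated, the strip has shape $(k,\tau_1,\tau_2,\dots)/\tau$. Its contents are $0,\dots,k-1$, and it has no signs. In the situation of (B), its shape is $(k+1,\tau_1,\tau_2,\dots)/(\tau\cup\ppp_i)$. Its contents are then $0,\dots,k$, omitting that of $\ppp_i$, which is less than $k$. So $\ppp_i^\rightarrow$ holds a bullet, which carries the only sign. If $\ppp_i$ is not diagonal, then $\ppp_i^\downarrow$ also holds a bullet.

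Let $x$ be the next entry.

\medskip
{\sf Case 1 ($x$ is none of $y_0,\dots,y_m$):} Then $x$ has the same box $\ppp$ in $T$ and $T'$, and it now lies in $\ppp^\searrow$. The content of $\ppp$ is less than $k$. In the situation of (B), it differs from the content of $\ppp_i$, since $\ppp$ and $\ppp_i$ are distinct boxes that can be added to $\tau$. So $x$ jumps to $\ppp$. A jump changes no sign, and the flips (i) and (iii) cancel. Hence (A) and (B) persist.

\medskip
{\sf Case 2 ($x=y_j$ for some $j$):} If $j=0$, then $x$ moves west along the first row. If $j>0$, then $x$ lies in $\ppp_{j-1}^\searrow$, directly below the low bullet of (B), and it does not jump. There are three possibilities.
\begin{itemize}
\item If $x$ is high and off the diagonal, it moves west in the row after that of $\ppp_{j-1}$.
\item If $x$ is low, flip (i) makes the bullet high, so $x$ moves north in the column after that of $\ppp_{j-1}$.
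\item If $x$ is on the diagonal, it moves north in that column and becomes low.
\end{itemize}
In each case, $x$ moves in the row or column into which mixed insertion sends it, and it receives the correct decoration. It stops in the first box of that row or column not occupied by a smaller entry of $T'$. This box is $\ppp_j$, which proves (A).

If $x$ moved west, it is high and the bullet in $\ppp_j^\rightarrow$ came from $\ppp_j$. Either that bullet left the diagonal and took the decoration opposite to that of $x$, or it had a bullet to its south. Either way it is low, and there is no flip (iii). If $x$ moved north, it is now low. The bullet in $\ppp_j^\rightarrow$ had a bullet to its west, so it is high, and flip (iii) makes it low. This proves (B).

\medskip
After the last entry, (A) is the desired identity. The second assertion follows by induction on $n$.
\end{proof}

\begin{example}
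Let $T$ have rows $\hi1\,\hi3\,\lo5$ and $\hi4$. We rectify $T\oplus_4\hi2$, showing the configuration after each entry has been treated.
\begin{align*}
&\begin{ytableau}\hb&\hb&\hb&\hb&\hi2\\ \none&\hi1&\hi3&\lo5\\ \none&\none&\hi4\end{ytableau}
\ \to\
\begin{ytableau}\hi1&\lb&\hb&\hb&\hi2\\ \none&\hb&\hi3&\lo5\\ \none&\none&\hi4\end{ytableau}
\ \to\
\begin{ytableau}\hi1&\hi2&\lb&\hb&\hb\\ \none&\hb&\hi3&\lo5\\ \none&\none&\hi4\end{ytableau}\\[8pt]
\to\ &\begin{ytableau}\hi1&\hi2&\lb&\hb&\hb\\ \none&\hi3&\lb&\lo5\\ \none&\none&\hi4\end{ytableau}
\ \to\
\begin{ytableau}\hi1&\hi2&\lo4&\lb&\hb\\ \none&\hi3&\lb&\lo5\\ \none&\none&\hb\end{ytableau}
\ \to\
\begin{ytableau}\hi1&\hi2&\lo4&\lo5&\lb\\ \none&\hi3&\lb&\hb\\ \none&\none&\hb\end{ytableau}
\end{align*}
The strip is flipped after $4$ crosses, and both before and after $5$ crosses. The result is $T\leftarrow\hi2$.
\end{example}

\section{Cho's problem via signed rectification}\label{sec:Cho}

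To count the fibers of $\srect$, we keep the strips that were set aside.

Let $R_\mu$ be the standard tableau of shape $\mu$ numbered consecutively along its rows, starting from the top. A semistandard tableau of weight $\mu$ is \newword{Littlewood--Richardson} if its numbering rectifies to $R_\mu$. Write $\LR(\nu/\lambda,\mu)$ for the set of such tableaux of shape $\nu/\lambda$; compare the modified Littlewood--Richardson--Stembridge tableaux of \cite{CNO}. The next lemma is the reason for the definition of a free row.

\begin{lemma}\label{lem:flip}
Let $B\in\LR(\beta/\lambda,\mu)$, and suppose that for each $i$ the entries of value $i$ lie in rows $i,i+1,\dots$. If $r$ satisfies \eqref{eq:free} with $\ell=\ell(\mu)$, then flipping the strip of value $r$ gives another element of $\LR(\beta/\lambda,\mu)$.
\end{lemma}

\begin{proof}
Let $B'$ be the flipped tableau. Rectify the numberings of $B$ and $B'$ using the same sequence of inner corners. The labels of the first $r-1$ strips move identically in the two processes, so in both they end as the first $r-1$ rows of $R_\mu$.

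The labels of strip $r$ start in rows $r,r+1,\dots$, and hence in columns at most $r+\beta_r-1$. If $r>1$, then every box in the first $r-1$ rows that is not in $\mu$ lies in a column at least $r-1+\mu_{r-1}$, and this exceeds $r+\beta_r-1$ by \eqref{eq:free}. Labels move only north and west, so the labels of strip $r$ end in rows $r,r+1,\dots$. Together with the first $r-1$ rows they form a straight shape, and by (J2) at most one of them is on the diagonal. Hence they form row $r$ of $R_\mu$.

If $r<\ell$, then $\beta_{r+1}<\mu_r$. The same comparison of columns shows that the labels of the later strips remain in rows $r+1,r+2,\dots$ throughout both processes. Regard these rows as a shifted plane of their own. In it, the two processes rectify the same standard tableau, so they have the same result by (J1). Thus the numbering of $B'$ rectifies to $R_\mu$.
\end{proof}

Fix $S\in\ShSSYT(\nu/\mu)$, and keep the notation of Definition~\ref{def:rect}. For $0\leq t\leq n$ and each $r$, take strip $r$ at the moment in stage $r$ when $x_1,\dots,x_t$ have been treated, and give its bullets the value $r$. For $r<\ell$, the outer shape of strip $r$ is the inner shape of strip $r+1$. Indeed, both consist of $(\mu_1,\dots,\mu_r)$ and the boxes that $x_1,\dots,x_t$ occupy between the two stages. So the strips fit together into a semistandard tableau $B_t$ of weight $\mu$. Its outer shape is $\beta^t$, and its inner shape is the one formed by $x_1,\dots,x_t$ in $\srect(S)$. The \newword{recording tableau} of $S$ is $\rec(S)=B_n$.

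\begin{lemma}\label{lem:LR}
The tableau $\rec(S)$ is Littlewood--Richardson.
\end{lemma}

\begin{proof}
The numbering of $B_0$ is $R_\mu$. Each flip affects only its own strip, so we may pass from $B_{t-1}$ to $B_t$ in three steps. First perform all the flips (i) that $x_t$ causes in the various stages. Then let $x_t$ cross the strips $\ell,\dots,1$. Finally perform all the flips (iii).

Bullets move only south and east, so strip $i$ always lies in rows $i,i+1,\dots$. Hence Lemma~\ref{lem:flip} applies to the first step with $\beta=\beta^{t-1}$, and to the last step with $\beta=\beta^t$. By Lemma~\ref{lem:cross}, the middle step acts on the numbering as a single outward slide, which preserves the rectification by (J1). The lemma follows by induction on $t$.
\end{proof}

\begin{lemma}\label{lem:injective}
The pair $(\srect(S),\rec(S))$ determines $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:welldefined}, $\srect(S)$ tells us the value of each $x_t$, along with its final box and decoration. We recover $B_{t-1}$ from $B_t$, for $t=n,\dots,1$.

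The outer shape of $B_t$ is $\beta^t$, so we know which rows are free at time $t$. Take $r=1,\dots,\ell$ in turn. Knowing the box and decoration of $x_t$ after stage $r$, we can undo step (iii) on strip $r$. By Lemma~\ref{lem:cross}, we can then undo step (ii). This gives the box and decoration of $x_t$ before stage $r$, that is, after stage $r+1$.

At the end, we know the box and decoration of $x_t$ in $S$. We therefore know $\beta^{t-1}$, and hence which rows are free at time $t-1$. We also know the decoration with which $x_t$ entered each stage. So we can undo all the steps (i) and obtain $B_{t-1}$.
\end{proof}

\begin{theorem}\label{thm:main}
For all strict partitions $\mu\subseteq\nu$, the map $S\mapsto(\srect(S),\rec(S))$ is a bijection
\[
\ShSSYT(\nu/\mu)\ \longrightarrow\ \bigsqcup_\lambda\ \ShSSYT(\lambda)\times\LR(\nu/\lambda,\mu).
\]
Each $T\in\ShSSYT(\lambda)$ is the signed rectification of exactly $e_{\lambda,\mu}^\nu$ tableaux of shape $\nu/\mu$.
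\end{theorem}

\begin{proof}
The map is well defined and injective by Lemmas~\ref{lem:welldefined}, \ref{lem:LR}, and~\ref{lem:injective}. Moreover, $\srect$ preserves weight.

By (J3), the elements of $\LR(\nu/\lambda,\mu)$ have at most $b_{\lambda,\mu}^\nu$ different numberings. The numbering determines all decorations except those of the first bullets of the $\ell(\mu)$ strips. The $\ell(\nu)-\ell(\lambda)$ diagonal boxes of $\nu/\lambda$ hold first bullets of distinct strips, and these are high. Hence
\[
|\LR(\nu/\lambda,\mu)|\leq 2^{\ell(\mu)-\ell(\nu)+\ell(\lambda)}\,b_{\lambda,\mu}^\nu=e_{\lambda,\mu}^\nu .
\]
Comparing coefficients of each monomial, we obtain
\[
P_{\nu/\mu}\ \leq\ \sum_\lambda|\LR(\nu/\lambda,\mu)|\,P_\lambda\ \leq\ \sum_\lambda e_{\lambda,\mu}^\nu P_\lambda .
\]
The two ends are equal by \eqref{eq:skew}, so both inequalities are equalities. The first shows that the map is surjective, and the second shows that $|\LR(\nu/\lambda,\mu)|=e_{\lambda,\mu}^\nu$.
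\end{proof}

We can now define the plactic skew Schur $P$-function exactly as in type A.

\begin{corollary}\label{cor:Cho}
Put $\cP_{\nu/\mu}=\sum_{S\in\ShSSYT(\nu/\mu)}[\srect(S)]$. Then
\[
\cP_{\nu/\mu}=\sum_\lambda e_{\lambda,\mu}^\nu\,\cP_\lambda .
\]
In particular, $\cP_{\nu/\mu}$ lies in the ring generated over $\mathbb{Z}$ by the plactic Schur $P$-functions, and the coefficient of any one class of shape $\lambda$ is the multiplicity of $P_\lambda$ in $P_{\nu/\mu}$.\qed
\end{corollary}

Comparing expansions shows that $\cP_{\nu/\mu}$ is the element constructed in \cite{EP}. Here it is obtained without division, from the tableaux that define $P_{\nu/\mu}$, by a rectification that computes mixed insertion.

\begin{example}\label{ex:twelve}
A tableau of shape $(4,3,1)/(3,2)$ has a high entry $a$ in box $(3,3)$, an entry $v$ in box $(2,4)$, and an entry $u$ in box $(1,4)$. Both rows of the inner shape are free until the time of $v$. There are twelve such tableaux with values $1,2,3$. The table lists their signed rectifications, each named by the unique word in its class.
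\[
\begin{array}{c|cccc}
(a,v,u)&\hi v,\hi u&\lo v,\hi u&\hi v,\lo u&\lo v,\lo u\\ \hline
(1,3,2)&132&312&213&231\\
(2,3,1)&231&321&123&132\\
(3,2,1)&321&213&312&123
\end{array}
\]
Each class occurs twice, in agreement with $P_{(4,3,1)/(3,2)}=2P_{(3)}+2P_{(2,1)}$.
\end{example}

\section{Obstructions to confluence and to forgetting}\label{sec:obstructions}

Signed rectification differs from ordinary jeu de taquin in two ways. It clears an entire row of the inner shape at once, and it remembers when rows stop being free. We show that neither feature can simply be dropped.

Let $S$ and $S'$ be tableaux with the same set of distinct values. Write $S\succeq S'$ if each value lies weakly northwest in $S'$ of where it lies in $S$. No condition is placed on the decorations. The inward slides of \cite{Sagan,Worley,EP}, and the stages of Definition~\ref{def:rect}, all take a tableau $S$ to some $S'$ with $S\succeq S'$.

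\begin{theorem}\label{thm:noconfluence}
For all $j\geq1$ and $k\geq j+2$, there are a straight tableau $T$ and a high letter $\hi y$ such that no semistandard tableau $S'$ of a shape $\theta/(j)$ satisfies
\[
T\oplus_k\hi y\ \succeq\ S'\ \succeq\ T\leftarrow\hi y .
\]
Consequently, a jeu de taquin that moves entries north and west, and that removes one inner corner at a time, cannot compute mixed insertion for any order of slides. In particular, there is no confluent one that does.
\end{theorem}

\begin{proof}
Let $T$ be the single row $\hi1\,\hi2\cdots\hi\jmath\ \lo{j+2}$, and let $y=j+1$. Then $T\leftarrow\hi y$ is a single row with values $1,\dots,j+2$. Suppose that $S'$ exists. It lies in the first two rows, and $|\theta|=2j+2$.

The value $j+2$ lies in column $j+2$ in both $T\oplus_k\hi y$ and $T\leftarrow\hi y$, and hence also in $S'$. If it were in the second row, then $\theta$ would contain $(j+2,j+1)$, which has too many boxes. So it is in box $(1,j+2)$, and being the largest value, it ends the first row. The value $j+1$ starts in the first row, so it must occupy $(1,j+1)$. The values $1,\dots,j$ then fill the second row. One of them lies in $(2,j+1)$, directly below $j+1$, which is a contradiction.

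For the consequence, take $j=1$. Removing the boxes of $(k)$ one at a time passes through the inner shape $(1)$.
\end{proof}

\begin{remark}
Some restriction on how entries move is needed for the question of confluence to have content. Without one, we could ``slide'' at a corner of $\mu$, leaving a smaller shape $\mu^-$, by passing to any tableau of a shape $\nu^-/\mu^-$ with the same signed rectification. Such a tableau exists by Theorem~\ref{thm:main}. Indeed, apply (J3) to a standard tableau of shape $\mu$ with its largest label in the chosen corner, and delete that label. This shows that $b_{\lambda,\mu}^\nu>0$ implies $b_{\lambda,\mu^-}^{\nu^-}>0$ for some $\nu^-\subset\nu$. The resulting system is confluent and has properties (a) and (b), but it does not slide anything.
\end{remark}

Now let $\sigma$ be a weight-preserving map from semistandard tableaux whose inner shape has one row to straight semistandard tableaux. For $r=\ell(\mu),\dots,1$, apply $\sigma$ to the part of a tableau in rows $r,r+1,\dots$, leaving the higher rows alone. We call a rectification of this form \newword{memoryless}. The mixed rectification of \cite{EP} is an example.

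\begin{theorem}\label{thm:nomemoryless}
Suppose that $\sigma$ commutes with standardization and that $\sigma(T\oplus\hi y)=T\leftarrow\hi y$ for all straight $T$. Then the associated memoryless rectification fails property \textup{(b)} of Problem~\ref{prob} for the shape $(3,1)/(2)$ or for the shape $(4,3,1)/(3,2)$.
\end{theorem}

\begin{proof}
Suppose that (b) holds for both shapes. All the relevant coefficients equal $2$. We name a straight tableau with at most three boxes by the unique word in its class.

By Lemma~\ref{lem:std}, $\sigma$ takes ascents to ascents. Of the four tableaux of shape $(3,1)/(2)$ with values $1,2$, two have an ascent, and these must go to $12$. By (b), the other two go to $21$. Hence, for distinct values $a$ and $v$, the tableau with $a$ on the diagonal and $v$ in the first row goes to $av$ if $v$ is high, and to $va$ if $v$ is low.

Now take the twelve tableaux of Example~\ref{ex:twelve}. After the first application of $\sigma$, each consists of a row $T$ in the boxes $(2,2),(2,3)$ and the entry $u$ in the box $(1,4)$. The pairs $(T,u)=(13,\hi2)$ and $(31,\hi2)$ both occur, and they rectify to $132$ and $312$. The pair $(23,\lo1)$ occurs and has two ascents, so it rectifies to $123$.

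Finally, the pair $(32,\lo1)$ occurs twice and has an ascent at $1$. It therefore rectifies to one of $123$, $132$, and $312$. That tableau has at least three preimages, contradicting (b).
\end{proof}

\begin{thebibliography}{CNO17}

\bibitem[BSS96]{BSS}
G.~Benkart, F.~Sottile, and J.~Stroomer, \emph{Tableau switching: algorithms and applications}, J. Combin. Theory Ser. A \textbf{76} (1996), 11--43.

\bibitem[Cho13]{Cho}
S.~Cho, \emph{A new Littlewood--Richardson rule for Schur $P$-functions}, Trans. Amer. Math. Soc. \textbf{365} (2013), 939--972.

\bibitem[CNO17]{CNO}
S.-I. Choi, S.-Y. Nam, and Y.-T. Oh, \emph{Shifted tableau switchings and shifted Littlewood--Richardson coefficients}, arXiv:1701.08950.

\bibitem[EP26]{EP}
S.~Estupi\~n\'an-Salamanca and O.~Pechenik, \emph{Mixed jeu de taquin and a problem of Soojin Cho}, arXiv:2602.18632.

\bibitem[Ful97]{Fulton}
W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

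\bibitem[GLP17]{GLP}
M.~Gillespie, J.~Levinson, and K.~Purbhoo, \emph{A crystal-like structure on shifted tableaux}, arXiv:1706.09969.

\bibitem[Hai89]{Haiman}
M.~D. Haiman, \emph{On mixed insertion, symmetry, and shifted Young tableaux}, J. Combin. Theory Ser. A \textbf{50} (1989), 196--225.

\bibitem[Nak26]{Nakagiri}
M.~Nakagiri, \emph{A duality-preserving extension of the Worley--Sagan insertion and Haiman's mixed insertion for the hyperoctahedral group}, arXiv:2610.08171.

\bibitem[Pra91]{Pragacz}
P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in invariant theory, Lecture Notes in Math., vol. 1478, Springer, 1991, pp.~130--191.

\bibitem[Sag87]{Sagan}
B.~E. Sagan, \emph{Shifted tableaux, Schur $Q$-functions, and a conjecture of R.~Stanley}, J. Combin. Theory Ser. A \textbf{45} (1987), 62--103.

\bibitem[Ser10]{Serrano}
L.~Serrano, \emph{The shifted plactic monoid}, Math. Z. \textbf{266} (2010), 363--392.

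\bibitem[SW01]{SW}
M.~Shimozono and D.~E. White, \emph{A color-to-spin domino Schensted algorithm}, Electron. J. Combin. \textbf{8} (2001), Research Paper 21.

\bibitem[Ste89]{Stembridge}
J.~R. Stembridge, \emph{Shifted tableaux and the projective representations of symmetric groups}, Adv. Math. \textbf{74} (1989), 87--134.

\bibitem[Wor84]{Worley}
D.~R. Worley, \emph{A theory of shifted Young tableaux}, Ph.D. thesis, Massachusetts Institute of Technology, 1984.

\end{thebibliography}

\end{document}
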